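\documentclass[10pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathrm A}
\newcommand{\B}{\mathrm B}
\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\Dt}{\widetilde D}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\av}[1]{\big\langle#1\big\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A classification of constant term identities for root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

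\begin{abstract}
Macdonald's constant term identity holds for every root system but needs
Weyl-invariant exponents. The $q$-Dyson and $q$-Morris identities allow
unequal exponents but only concern type $\A$. We determine all positive
exponents $k_{\alpha}$, on all reduced irreducible root systems, for which
the constant term of $\prod_{\alpha}(\eup^{\alpha};q)_{Nk_{\alpha}}$ is a
$q$-hypergeometric term in $N$.

Outside types $\A$ and $\C$ the exponents must be invariant, so that there
is no analogue of the $q$-Dyson identity. In type $\A$ only the classical
identities occur. Type $\C_n$ carries two further identities in every rank,
which we prove by a quadratic transformation to type $\A_n$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $R$ be a reduced irreducible root system with Weyl group $W$, root
lattice $Q$ and positive roots $R^+$. By an \emph{exponent function} we mean
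an arbitrary map $k\colon\alpha\mapsto k_{\alpha}$ from $R$ to the positive
integers. Write $(z)_m=\prod_{i=0}^{m-1}(1-zq^i)$ and
$\qbin{m}{j}=(q)_m/((q)_j(q)_{m-j})$, and set
\[
D_k=\prod_{\alpha>0}(\eup^{\alpha})_{k_{\alpha}}
(q\eup^{-\alpha})_{k_{-\alpha}}.
\]

There are three classical evaluations of the constant term $\CT[D_k]$.
The first, conjectured by Macdonald \cite{Macdonald82} and proved in general
by Cherednik \cite{Cherednik95}, covers all $W$-invariant $k$. For a
constant function $k=\ka$ it reads
\begin{equation}\label{Eq_Macdonald}
\CT[D_{\ka}]=\prod_i\qbin{d_i\ka}{\ka},
\end{equation}
where the $d_i$ are the degrees of $W$.
The other two belong to $\A_{n-1}$, for which we abbreviate
$k_{\epsilon_i-\epsilon_j}$ to $k_{ij}$. If $k_{ij}=a_i$, then
\begin{equation}\label{Eq_Dyson}
\CT[D_k]=\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}.
\end{equation}
This is the $q$-Dyson identity, conjectured by Andrews \cite{Andrews75} and
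proved by Zeilberger and Bressoud \cite{ZB85}.
If $k_{in}=a$, $k_{ni}=b$ and $k_{ij}=\ka$ for $i,j<n$, then
\begin{equation}\label{Eq_Morris}
\CT[D_k]=M_{n-1}(a,b,\ka),\qquad
M_r(a,b,\ka):=\prod_{j=0}^{r-1}
\frac{(q)_{a+b+j\ka}(q)_{(j+1)\ka}}{(q)_{a+j\ka}(q)_{b+j\ka}(q)_{\ka}}.
\end{equation}
This is the $q$-Morris identity \cite{Morris82}, proved by Habsieger
\cite{Habsieger88} and Kadell \cite{Kadell88}.
Later product formulas, such as those of \cite{BG85,KNPV15,Zhou25}, alter
the exponents in \eqref{Eq_Dyson} or \eqref{Eq_Morris} by bounded amounts.

K\'arolyi, Lascoux and Warnaar \cite{KLW15} replaced the last factor of
each $(q\eup^{-\alpha})_{k_{-\alpha}}$ by $1-t_{\alpha}\eup^{-\alpha}$, with
$t_{\alpha}$ free. The constant term then becomes a product times a
Poincar\'e polynomial. They obtained one formula of this kind for all root
systems and invariant $k$, and a second, with an inhomogeneous Poincar\'e
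polynomial, for the exponents in \eqref{Eq_Dyson}. As in the classical
results, one may have either a general root system or unequal exponents, but
not both. The purpose of this paper is to decide exactly which pairs $(R,k)$
admit a constant term identity.

\medskip

The classical list turns out to be incomplete. For $R=\C_n$ with $n\geq 2$,
let $k(a,b;c,d;\ka)$ be the exponent function that takes the values
$a$, $b$, $c$, $d$ on the roots
\[
\epsilon_1\pm\epsilon_j,\qquad -\epsilon_1\pm\epsilon_j,\qquad
2\epsilon_1,\qquad -2\epsilon_1\qquad(2\leq j\leq n)
\]
respectively, and the value $\ka$ on all roots orthogonal to $\epsilon_1$.
Denote the corresponding constant term $\CT[D_k]$ by $C_n(a,b;c,d;\ka)$.

\begin{theorem}\label{Thm_C}
Let $a,c,\ka$ be positive integers. For all $n\geq 2$,
\begin{subequations}\label{Eq_Cn}
\begin{align}
C_n(\ka,2\ka;\ka,3\ka;\ka)&=\prod_{i=2}^{n+1}\qbin{2i\ka}{\ka},
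\label{Eq_Cn-one}\\
C_n(2\ka,2\ka;3\ka,3\ka;\ka)&=
\qbin{(2n+4)\ka}{3\ka}\prod_{i=2}^{n}\qbin{2i\ka}{\ka}.
\label{Eq_Cn-two}
\end{align}
\end{subequations}
In rank two these extend to
\begin{subequations}\label{Eq_C2}
\begin{align}
C_2(a,a+\ka;a,a+2\ka;\ka)&=
\frac{(q)_{2\ka}(q)_{2a+2\ka}(q)_{3a+3\ka}}
{(q)_{\ka}(q)_a(q)_{a+\ka}(q)_{a+2\ka}(q)_{2a+3\ka}},
\label{Eq_C2-one}\\
C_2(a,a;c,c;\ka)&=
\frac{(q)_{2a}(q)_{2c}(q)_{2\ka}(q)_{2a+c+\ka}}
{(q)_a(q)_c(q)_{\ka}(q)_{a+c}(q)_{a+\ka}(q)_{a+c+\ka}}.
\label{Eq_C2-two}
\end{align}
\end{subequations}
\end{theorem}

At $q=1$ the identity \eqref{Eq_C2-two} is a known double integral, see
\cite{KL19}. The other three appear to be new.

To state the classification we take $t_{\alpha}=1$ in the product of
\cite{KLW15}. This gives
\[
\Dt_k=\prod_{\alpha\in R}(\eup^{\alpha})_{k_{\alpha}},
\]
which no longer depends on the choice of $R^+$. Its constant term is
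nonzero, being $\abs{W}$ at $q=0$. We call $k$ \emph{summable} if, for large
$N$,
\[
\CT\big[\Dt_{(N+1)k}\big]\big/\CT\big[\Dt_{Nk}\big]
\]
is a rational function of $q$ and $q^N$. This holds whenever
$\CT[\Dt_{Nk}]$ is such a rational function times a ratio of $q$-factorials
with indices linear in $N$. In particular, every member of a linear family
of exponents that admits a formula like those of \cite{KLW15} is summable.

\begin{theorem}\label{Thm_classification}
An exponent function is summable if and only if it is $W$-conjugate to one
of the following:
\begin{enumerate}
\item[(i)] a $W$-invariant function, for any $R$;
\item[(ii)] $R=\A_{n-1}$ and $k_{ij}=a_i$, or $k_{ij}=a_j$;
\item[(iii)] $R=\A_{n-1}$ and $k_{in}=a$, $k_{ni}=b$, $k_{ij}=\ka$ for
$i,j<n$;
\item[(iv)] $R=\A_2$ and $k_{ij}=k_{ji}$;
\item[(v)] $R=\C_n$ and $k$ as in \eqref{Eq_Cn-one} or \eqref{Eq_Cn-two};
\item[(vi)] $R=\C_2$ and $k$ as in \eqref{Eq_C2-one} or \eqref{Eq_C2-two}.
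\end{enumerate}
\end{theorem}

Case (iv) is the $q$-Dixon sum. In all six cases $\CT[D_k]$ is a ratio of
$q$-factorials. For $\B_n$ ($n\geq 3$), $\D_n$ ($n\geq 4$) and the five
exceptional root systems there is not even a single ray of summable
exponents beyond those of Macdonald.

The same list governs the product $D_k$ for all families that contain an
even exponent function.

\begin{theorem}\label{Thm_D}
Let $l$ be an exponent function such that $l_{\alpha}=l_{-\alpha}$, let
$k\colon R\to\Z_{\geq 0}$ be arbitrary, and put $F(M,N)=\CT[D_{Ml+Nk}]$ for
$M,N\geq 1$. If $F(M+1,N)/F(M,N)$ is a rational function of $q,q^M,q^N$,
then every $Ml+Nk$ is $W$-conjugate to one of \textup{(i)--(vi)}.
\end{theorem}

Taking $k=0$ covers all even exponent functions. Taking $l=1$, and noting
that $M+k$ is of type (v) for at most one $M$, we see that
\eqref{Eq_Macdonald} extends to a family with non-invariant exponents only
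for $\A_n$ and $\C_2$. We do not treat zero exponents, or identities valid
only at $q=1$.

\medskip

The classification rests on the behaviour of the constant term as $q\to1$
with $z=q^N$ fixed. In this regime it splits into $\abs{W}$ exponentials,
one for each conjugate of a point of finite order on the torus. If $k$ is
summable then all their exponents must coincide. Comparing powers of $z$
turns this into a sequence of linear conditions on the level sets of $k$,
and these can be solved.

In Section~\ref{Sec_C} we transform $\C_n$ constant terms into $\A_n$
constant terms and deduce Theorem~\ref{Thm_C}.
Section~\ref{Sec_classification} contains the proof of
Theorem~\ref{Thm_classification}, and Section~\ref{Sec_D} that of
Theorem~\ref{Thm_D}.

\section{Theorem~\ref{Thm_C} and a quadratic transformation}\label{Sec_C}

\subsection{Macdonald polynomials}

We write $P_{\la}(X;t)$ for the Macdonald polynomial with parameters
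$(q,t)$. With $a(s)$ and $l(s)$ the arm and leg lengths of the square $s$,
let
\begin{gather*}
\nu(\la)=\sum_i(i-1)\la_i,\qquad [z;t]_{\la}=\prod_i(zt^{1-i})_{\la_i},\\
h_{\la}(t)=\prod_{s\in\la}\big(1-q^{a(s)}t^{l(s)+1}\big),\qquad
h'_{\la}(t)=\prod_{s\in\la}\big(1-q^{a(s)+1}t^{l(s)}\big).
\end{gather*}
Put $r=n-1$ and $t=q^{\ka}$. Let $\av{f}^{\A}_{\ka}$ and
$\av{f}^{\C}_{\ka}$ denote $\CT[fD_{\ka}]/\CT[D_{\ka}]$, for $\A_{r-1}$ in
the variables $y=(y_1,\dots,y_r)$ and for $\C_r$ in the variables
$x_2,\dots,x_n$ respectively. For Weyl-invariant $f$ these averages do not
change if $D_{\ka}$ is replaced by $\Dt_{\ka}$, because the symmetrisation
of $D_{\ka}/\Dt_{\ka}$ is a constant, see \cite[Section 2]{KLW15}.

From \cite[Chapter VI, (4.13), (6.17) and \S9]{Macdonald95} we take the
$q$-binomial theorem and the orthogonality relation:
\begin{gather}
\prod_i(vX_i)_m=\sum_{\la}(q^mv)^{\abs{\la}}t^{\nu(\la)}
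\frac{[q^{-m};t]_{\la}}{h'_{\la}(t)}P_{\la}(X;t),\label{Eq_binomial}\\
\av{P_{\la}(y;t)P_{\mu}(1/y;t)}^{\A}_{\ka}=\delta_{\la\mu}
\frac{h'_{\mu}(t)[t^r;t]_{\mu}}{h_{\mu}(t)[qt^{r-1};t]_{\mu}}.
\label{Eq_orthogonality}
\end{gather}
For $\Pi_{a,b}=\prod_{j=1}^r(y_j)_a(q/y_j)_b$ they imply the following
form of Kaneko's integral \cite{Kaneko96}:
\begin{equation}\label{Eq_Kaneko}
\frac{\av{P_{\mu}(1/y;t)\,\Pi_{a,b}}^{\A}_{\ka}}{\av{\Pi_{a,b}}^{\A}_{\ka}}
=q^{a\abs{\mu}}t^{\nu(\mu)}
\frac{[q^{-a};t]_{\mu}[t^r;t]_{\mu}}{h_{\mu}(t)[q^{b+1}t^{r-1};t]_{\mu}}.
\end{equation}
To see this, use
\begin{equation}\label{Eq_reverse}
(z)_a(q/z)_b=(-z)^{-b}q^{\binom{b+1}{2}}(q^{-b}z)_{a+b}
\end{equation}
and expand by \eqref{Eq_binomial}. Only $\la=\mu+(b^r)$ contributes, and
for this partition
$h'_{\la}=h'_{(b^r)}h'_{\mu}[q^{b+1}t^{r-1};t]_{\mu}/[qt^{r-1};t]_{\mu}$.

From now on $X=(x_2,1/x_2,\dots,x_n,1/x_n)$. Our main input is a vanishing
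theorem of Rains and Vazirani \cite[Theorem 4.1]{RV07}. It states that
$\av{P_{\la}(X;t)}^{\C}_{\ka}=0$ unless
$\la=\mu^2:=(\mu_1,\mu_1,\dots,\mu_r,\mu_r)$, in which case
\begin{equation}\label{Eq_RV}
\av{P_{\mu^2}(X;t)}^{\C}_{\ka}=
\frac{[t^{2r};t^2]_{\mu}}{[qt^{2r-1};t^2]_{\mu}\,h_{\mu}(t^2)}
\prod_{s\in\mu}\big(1-q^{a(s)+1}t^{2l(s)+1}\big).
\end{equation}

\subsection{From $\C_n$ to $\A_n$}

\begin{lemma}\label{Lem_quadratic}
For $m\geq 0$,
\begin{equation}\label{Eq_quadratic}
\Big\langle\prod_{i=1}^{2r}(vX_i)_m\Big\rangle^{\C}_{\ka}=
\Big\langle\Pi_{m,\ka}\prod_{j=1}^r(v^2/y_j)_{m+\ka}\Big\rangle^{\A}_{2\ka}
\Big/\av{\Pi_{m,\ka}}^{\A}_{2\ka}.
\end{equation}
More precisely, if the two products involving $v$ are expanded by
\eqref{Eq_binomial}, then the contribution of $P_{\mu^2}(X;t)$ on the left
equals that of $P_{\mu}(1/y;t^2)$ on the right.
\end{lemma}

\begin{proof}
We have $\nu(\mu^2)=4\nu(\mu)+\abs{\mu}$ and
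$[z;t]_{\mu^2}=[z;t^2]_{\mu}[z/t;t^2]_{\mu}$. The last product in
\eqref{Eq_RV} is $h'_{\mu^2}(t)/h'_{\mu}(t^2)$. Hence the contribution on
the left is
\[
(q^{2m}tv^2)^{\abs{\mu}}\,t^{4\nu(\mu)}
\frac{[q^{-m};t^2]_{\mu}[q^{-m}/t;t^2]_{\mu}[t^{2r};t^2]_{\mu}}
{[qt^{2r-1};t^2]_{\mu}\,h_{\mu}(t^2)h'_{\mu}(t^2)}.
\]
On the right, \eqref{Eq_Kaneko} with $(a,b,\ka)\mapsto(m,\ka,2\ka)$ gives
the same expression.
\end{proof}

Realise $\A_n$ in the variables $y_0,\dots,y_n$. To $k=k(a,b;c,d;\ka)$ we
attach the exponent function $k^*$ on $\A_n$ given, for $1\leq i,j\leq n-1$,
by
\begin{equation}\label{Eq_kstar}
\begin{gathered}
k^*_{0j}=a+\ka,\qquad k^*_{j0}=b,\qquad k^*_{jn}=a,\qquad k^*_{nj}=b+\ka,\\
k^*_{0n}=c,\qquad k^*_{n0}=d,\qquad k^*_{ij}=2\ka.
\end{gathered}
\end{equation}

\begin{proposition}\label{Prop_CA}
For every Laurent polynomial $f$ in one variable,
\[
\CT\big[f(x_1^2)D_k\big]=K\cdot\CT\big[f(y_0/y_n)D_{k^*}\big],\qquad
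K=\prod_{j=0}^{n-2}
\frac{(q)_{2\ka}(q)_{a+b+2j\ka}}{(q)_{\ka}(q)_{a+b+(2j+1)\ka}}.
\]
\end{proposition}

\begin{proof}
Let $m=a+b$ and $v=q^{-b}x_1$. By \eqref{Eq_reverse}, the factors of $D_k$
linking $x_1$ to the other variables are
\begin{equation}\label{Eq_link}
\prod_i(x_1X_i)_a(qX_i/x_1)_b=(q^{b+1}/x_1^2)^{br}\prod_i(vX_i)_m.
\end{equation}
Take the constant term in $x_2,\dots,x_n$ by means of \eqref{Eq_quadratic}.
The normalising constants combine to
$\prod_{i=1}^r\qbin{2i\ka}{\ka}/M_r(m,\ka,2\ka)=K$, and each $y_j$ carries
the factor
\[
(q^{b+1}/x_1^2)^{b}\,(y_j)_m(q/y_j)_{\ka}(v^2/y_j)_{m+\ka}.
\]
The scaling $y_j\mapsto q^{-b}y_j$ for all $j$ preserves the constant term.
By two applications of \eqref{Eq_reverse} it turns this factor into
\[
(x_1^2/y_j)_{a+\ka}(qy_j/x_1^2)_b\,(y_j)_a(q/y_j)_{b+\ka}.
\]
Together with $(x_1^2)_c(q/x_1^2)_d$ and the $\A_{r-1}$ product $D_{2\ka}$,
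we obtain $D_{k^*}$ at $y_0=x_1^2$ and $y_n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_C}]
For \eqref{Eq_Cn-two} we have $k^*_{ij}=a_i$ with
$(a_0,\dots,a_n)=(3\ka,2\ka,\dots,2\ka,3\ka)$. By \eqref{Eq_Dyson},
$\CT[D_{k^*}]=(q)_{(2n+4)\ka}/\big((q)_{3\ka}^2(q)_{2\ka}^{n-1}\big)$.

For \eqref{Eq_Cn-one} and \eqref{Eq_C2-one} the function $k^*$ is of Morris
type, and $\CT[D_{k^*}]$ equals $M_n(\ka,3\ka,2\ka)$ and
$M_2(a,a+2\ka,a+\ka)$ respectively.

For \eqref{Eq_C2-two} we first substitute $y_2\mapsto y_2/q$, which changes
the order of the indices in $D_{k^*}$ to $2,0,1$. Then \eqref{Eq_Morris}
gives $M_2(a,a+\ka,c)$.

In each case multiplication by $K$ yields the stated product.
\end{proof}

\section{Theorem~\ref{Thm_classification}}\label{Sec_classification}

\subsection{A necessary condition}\label{Sec_necessary}

Scale the inner product on the space $V$ spanned by $R$ so that
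$\sum_{\alpha>0}(\alpha,v)\alpha=v$. Long roots then have squared length
$2/h^{\vee}$, with $h^{\vee}$ the dual Coxeter number. If $\rho$ is the Weyl
vector and $\varphi$ the highest root, then $(\rho,\varphi)=1-1/h^{\vee}$.
We view $\eup^{\gamma}$ as the function $\xi\mapsto\eup^{(\gamma,\xi)}$ on
$V\otimes\CC$, and define
\[
p_w=2\pi\iup\,w\rho,\qquad
\delta=\prod_{\alpha>0}(1-\eup^{-\alpha}),\qquad
\Theta=\prod_{\alpha>0}(\eup^{\alpha})_{\infty}(q\eup^{-\alpha})_{\infty}.
\]
The points $p_w$, $w\in W$, are regular: $\eup^{\alpha}(p_w)\neq 1$ for all
roots $\alpha$. Their connection with $\Theta$ goes back to Kostant
\cite{Kostant76}.

\begin{lemma}\label{Lem_Kostant}
For $\gamma\in Q$,
\[
\frac{\CT[\eup^{\gamma}\Theta]}{\CT[\Theta]}=
q^{(\gamma,\gamma)/2+(\rho,\gamma)}
\sum_{w\in W}\frac{\eup^{\gamma}(p_w)}{\delta(p_w)}.
\]
\end{lemma}

\begin{proof}
Let $\widetilde W$ be generated by the reflections in the hyperplanes
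$(\alpha,v)\in\Z$. The Macdonald identity \cite{Macdonald72} states that
\[
(q)_{\infty}^{\dim V}\,\Theta=\sum_{\sigma\in\widetilde W}\sgn(\sigma)\,
q^{((\sigma\rho,\sigma\rho)-(\rho,\rho))/2}\,\eup^{\rho-\sigma\rho}.
\]
The function $J(\la)=\sum_w\sgn(w)\eup^{\la}(p_w)$ on the weight lattice is
$\widetilde W$-anti-invariant, and $\rho$ is the only weight in the open
fundamental alcove. So $J(\la)/J(\rho)$ equals $\sgn(\sigma)$ if
$\la=\sigma\rho$, and vanishes off the orbit of $\rho$. Now take
$\la=\rho+\gamma$ and use the Weyl denominator formula
$(\eup^{\rho}\delta)(p_w)=\sgn(w)J(\rho)$.
\end{proof}

Let $B=\CC$, except in Section~\ref{Sec_D} where $B=\CC[u]$. Given
$\tau_{\alpha}\in zB[z]$ and $g\in B[z][Q]$, put
\[
E=\prod_{\alpha\in R}\frac{1}{(\tau_{\alpha}\eup^{\alpha})_{\infty}},\qquad
Z(g)=\frac{\CT[gE\Theta]}{\CT[\Theta]},\qquad
\delta_{\tau}=\prod_{\alpha>0}(1-\tau_{-\alpha}\eup^{-\alpha}).
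\]
By Lemma~\ref{Lem_Kostant}, $Z(g)$ is a power series in $z$ whose
coefficients are rational in $q$. For $\tau_{\alpha}=z^{k_{\alpha}}$,
\begin{equation}\label{Eq_series}
\CT[\Dt_{Nk}]=\CT[\Theta]\,Z(\delta)\big|_{z=q^N},\qquad
\CT[D_{Nk}]=\CT[\Theta]\,Z(\delta_{\tau})\big|_{z=q^N}.
\end{equation}
A series in $\CC[[q,z]]$ that vanishes at $z=q^N$ for all large $N$ is
zero. Identities in $N$ between such constant terms are therefore identities
between the series $Z$.

We now set $q=\eup^{-\hbar}$ and work in $B((\hbar))[[z]]$. The next lemma
is a formal Gaussian integration, of the kind used for Nahm sums in
\cite{GZ21}. Let $\nabla\eup^{\gamma}=\gamma\,\eup^{\gamma}$. Define
$S_s\in zB[s][Q][[z]]$, by recursion on the power of $z$, through
\begin{equation}\label{Eq_HJ}
\partial_sS_s=-\tfrac12(\nabla S_s,\nabla S_s),\qquad
S_0=\sum_{\alpha\in R}\Li_2(\tau_{\alpha}\eup^{\alpha}),
\end{equation}
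and write $S=S_1$.

\begin{lemma}\label{Lem_expansion}
There is a series $A\in B[Q][[\hbar,z]]$, congruent to $g$ modulo
$(\hbar,z)$, such that
\[
Z(g)=\sum_{w\in W}\frac{A(p_w)}{\delta(p_w)}\,\eup^{S(p_w)/\hbar}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\frac12(\nabla,\nabla)+(\rho,\nabla)$ and define $A_s$ by
$\eup^{-s\hbar\mathcal L}(gE)=A_s\eup^{S_s/\hbar}$.
Lemma~\ref{Lem_Kostant} gives the formula with $A=A_1$. We have
\[
\log E=\sum_{\alpha}\sum_{m\geq1}
\frac{\tau_{\alpha}^m\eup^{m\alpha}}{m(1-q^m)},\qquad
\frac1{1-q^m}=\frac1{m\hbar}+\frac12+O(\hbar),
\]
so that
\begin{equation}\label{Eq_A0}
A_0=g\prod_{\alpha\in R}(1-\tau_{\alpha}\eup^{\alpha})^{-1/2}+O(\hbar).
\end{equation}
Differentiating the definition of $A_s$ and using \eqref{Eq_HJ},
\begin{equation}\label{Eq_transport}
\partial_sA_s=-(\nabla S_s,\nabla A_s)-(\mathcal LS_s)A_s
-\hbar\,\mathcal LA_s.
\end{equation}
Since $z$ divides $S_s$, induction on the power of $z$ shows that $A_s$
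contains no negative powers of $\hbar$, and that $A_s\equiv g$ modulo
$(\hbar,z)$.
\end{proof}

\begin{lemma}\label{Lem_independence}
Let $Z=\sum_{i=1}^ma_i\eup^{T_i/\hbar}$ with $m\geq 1$, nonzero
$a_i\in B[[\hbar,z]]$ and distinct $T_i\in zB[[z]]$. Then $Z\neq0$.
If moreover $U_1Z(qz)=U_0Z(z)$ for some $U_0,U_1\in B[q,z]$, not both zero,
then $m=1$.
\end{lemma}

\begin{proof}
Write $a_i=\hbar^{v_i}b_i$ with $b_i|_{\hbar=0}\neq0$. If $Z=0$, apply
$(\hbar\partial_z)^j$ for $0\leq j<m$. This gives a homogeneous linear
system for the series $\hbar^{v_i}\eup^{T_i/\hbar}$. Its determinant is
congruent to $\prod_ib_i\prod_{i<j}(T'_j-T'_i)$ modulo $\hbar$ and so is
nonzero, a contradiction.

For the second claim we may assume that $q-1$ does not divide both $U_0$ and
$U_1$. By the first claim, for each $i$,
\[
U_1\,b_i(qz)\,\eup^{(T_i(qz)-T_i(z))/\hbar}=U_0\,b_i(z).
\]
At $\hbar=0$ this becomes $U_1(1,z)\eup^{-zT_i'}=U_0(1,z)$, which determines
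$T_i$.
\end{proof}

For $\tau_{\alpha}=z^{k_{\alpha}}$ we write $S^k$ for $S$. Here we also
allow $k_{\alpha}=\infty$, meaning $\tau_{\alpha}=0$. We call $k$
\emph{isocritical} if $S^k(p_w)$ does not depend on $w$.

\begin{proposition}\label{Prop_isocritical}
Every summable exponent function is isocritical.
\end{proposition}

\begin{proof}
Take $g=\delta$ in Lemma~\ref{Lem_expansion}. Each coefficient
$A(p_w)/\delta(p_w)$ is congruent to $1$ modulo $(\hbar,z)$, so nothing
cancels when equal exponentials are collected. Now apply \eqref{Eq_series}
and Lemma~\ref{Lem_independence}.
\end{proof}

\begin{lemma}\label{Lem_CA}
Let $k=k(a,b;c,d;\ka)$ have finite values. Then the set of values
$S^k(p_w)$ for $\C_n$ is a translate of the set of values $S^{k^*}(p_w)$ for
$\A_n$.
\end{lemma}

\begin{proof}
For $\C_n$ the numbers $x_j^{\pm1}(p_w)$ run through the $(2n+2)$th roots of
unity other than $\pm1$. For $\A_n$ the $y_j(p_w)$ run, up to a common
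factor, through the $(n+1)$th roots of unity. Fix $\zeta\neq1$ with
$\zeta^{n+1}=1$, and consider the $p_w$ at which $x_1^2=\zeta$, respectively
$y_0/y_n=\zeta$. As characters of $Q$, these form one orbit of the standard
parabolic subgroup $W'$ of type $\C_{n-1}$, respectively $\A_{n-2}$.
This subgroup fixes $k$, respectively $k^*$, so $S$ takes a single value
$S^{\C}_{\zeta}$, respectively $S^{\A}_{\zeta}$, on the orbit.

Let $\delta'$ be the part of $\delta$ belonging to $W'$. Then
$\sum_{w\in W'}w(1/\delta')=1$ and $\delta/\delta'$ is $W'$-invariant.
Hence the sum of $1/\delta$ over the orbit is nonzero.

Apply Proposition~\ref{Prop_CA} to $Nk$, with $f$ equal to $1$ at $\zeta$
and to $0$ at the other $(n+1)$th roots of unity. As a series in $z$, the
constant $K$ is a ratio of products $(qz^j)_{\infty}$. It is therefore a
unit of $\CC[[\hbar,z]]$ times $\eup^{T/\hbar}$, with $T$ independent of
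$\zeta$. Lemmas~\ref{Lem_expansion} and \ref{Lem_independence} now give
$S^{\C}_{\zeta}=T+S^{\A}_{\zeta}$.
\end{proof}

\subsection{The listed functions are summable}\label{Sec_sufficient}

Case (i) follows from \cite[Proposition 2.1]{KLW15} with $t_{\alpha}=1$,
which expresses $\CT[\Dt_k]/\abs{W}$ as a ratio of $q$-factorials with
indices linear in $k$. For the other cases let $\K=\CC(q,q^N)$, regarded as
a field of sequences defined for large $N$.

\begin{lemma}\label{Lem_tame}
Let $k_{ij}=a_i$, or let $k$ be as in \textup{(iii)}. For $g\in\K[Q]$ and
fixed $l\colon R\to\Z$ we have $\CT[gD_{Nk+l}]\in\K\cdot\CT[D_{Nk}]$.
\end{lemma}

\begin{proof}
For a large fixed $N_0$ the quotient $D_{Nk+l}/D_{(N-N_0)k}$ lies in
$\K[Q]$. In view of \eqref{Eq_Dyson} and \eqref{Eq_Morris} we may thus take
$l=0$.

For $k_{ij}=a_i$, Ekhad and Zeilberger \cite[Fact 6]{EZ13} proved that
$\CT[\eup^{\gamma}D_k]/\CT[D_k]$ is a rational function of
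$q,q^{a_1},\dots,q^{a_n}$ for each fixed $\gamma$. As in \eqref{Eq_series}
it is also a power series in the $q^{a_i}$. So it is regular at the origin
and can be restricted to any ray.

In case (iii) set the last variable equal to $1$ and call the others
$y_1,\dots,y_r$. By symmetrisation we may assume that $g$ is symmetric, and
then that $g=(y_1\cdots y_r)^jP_{\mu}(1/y;t)$. By \eqref{Eq_reverse} and a
scaling of $y$, the monomial can be absorbed into the shift
$(a,b)\mapsto(a+j,b-j)$. The claim then follows from \eqref{Eq_Kaneko}.
\end{proof}

Since $(\eup^{-\alpha})_m=(1-\eup^{-\alpha})(q\eup^{-\alpha})_{m-1}$, the
lemma settles (iii) and the first half of (ii). Inverting the variables
gives the second half.

For (iv) put $u_i=x_i/x_{i+1}$, with indices modulo $3$, so that
$u_1u_2u_3=1$. Then $\Dt_k=\prod_i(u_i)_{a_i}(1/u_i)_{a_i}$, whereas
$k_{ij}=a_i$ gives $\prod_i(u_i)_{a_i}(1/u_i)_{a_{i+1}}$. By the
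$q$-binomial theorem,
\[
(u)_a(1/u)_b=(q)_{a+b-1}\sum_j(-u)^jq^{\binom j2}
\frac{(1-q^a)+q^j(1-q^b)}{(q)_{a-j}(q)_{b+j}}.
\]
Along a ray, and up to $q$-factorials, both constant terms are therefore
$\K$-linear combinations of
\[
\Sigma_m=\sum_j\frac{(-1)^jq^{3\binom j2+mj}}
{\prod_i(q)_{a_i-j}(q)_{a_i+j}}=\Sigma_{3-m},\qquad 0\leq m\leq 3.
\]
The sum $\Sigma_1$ is evaluated by \eqref{Eq_Dyson}. For $k_{ij}=a_i$ the
sum $\Sigma_0=\Sigma_3$ occurs with the nonzero coefficient
$2\prod_i(1-q^{a_i})$. Lemma~\ref{Lem_tame} thus gives
$\Sigma_0\in\K\,\Sigma_1$, which settles (iv).

In cases (v) and (vi) write $Nk=k(a,b;c,d;\ka)$, and put $m=a+b$,
$t=q^{\ka}$ and $v=q^{-b}x_1$. In $\Dt_{Nk}$ the product \eqref{Eq_link} is
replaced by
\begin{equation}\label{Eq_link2}
(q^b/x_1^2)^{(b-1)r}\prod_i(qvX_i)_{m-1}
\sum_{j=0}^{2r}(q^b/x_1^2)^j(-v)^je_j(X).
\end{equation}
We generate the elementary symmetric functions $e_j$ with Macdonald's
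operator
\[
\mathcal D(u)=\prod_{i<j}(X_i-X_j)^{-1}
\det\big(X_i^{2r-j}(1-ut^{2r-j}T_{q,X_i})\big),
\]
where $T_{q,X_i}$ is the $q$-shift in $X_i$. Its eigenvalue on $P_{\la}$ is
$\prod_i(1-uq^{\la_i}t^{2r-i})$, see \cite[Chapter VI]{Macdonald95}.
Expanding the determinant by columns, in the manner of \cite{KN99}, we get
\begin{gather*}
\mathcal D(u)\prod_i(vX_i)_m=
\prod_i(qvX_i)_{m-1}\sum_{j=0}^{2r}\pi_j(u)(-v)^je_j(X),\\
\pi_j(u)=\prod_{i\leq j}(1-uq^mt^{2r-i})\prod_{i>j}(1-ut^{2r-i}).
\end{gather*}
For $j\geq1$ the polynomials $\pi_0,\dots,\pi_{j-1}$ vanish at $u=t^{j-2r}$
and $\pi_j$ does not. So the $\pi_j$ are linearly independent, and
$v^je_j(X)\prod_i(qvX_i)_{m-1}$ is a $\K$-linear combination of terms
$\mathcal D(u)\prod_i(vX_i)_m$ with $u\in\K$.

Let $\mathcal D'(u)$ be the same operator in the $r$ variables $1/y_j$, with
$t^2$ in place of $t$. The eigenvalue of $\mathcal D(u)$ on
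$P_{\mu^2}(X;t)$ equals that of $\mathcal D'(u)\mathcal D'(tu)$ on
$P_{\mu}(1/y;t^2)$. By the second part of Lemma~\ref{Lem_quadratic},
equation \eqref{Eq_quadratic} remains true when these operators are applied
to the two products involving $v$. On the right this produces
$\prod_j(q^2v^2/y_j)_{m+\ka-2}$ times a polynomial over $\K$ in the
$v^2/y_j$. Repeating the proof of Proposition~\ref{Prop_CA} with
\eqref{Eq_link2} in place of \eqref{Eq_link}, we find that
\[
\CT[\Dt_{Nk}]=K\cdot\CT[gD_{Nk^*+l}]
\]
for some $g\in\K[Q]$ and fixed $l$. We saw in the proof of
Theorem~\ref{Thm_C} that, up to a cyclic reordering, Lemma~\ref{Lem_tame}
applies to $k^*$. Hence $k$ is summable.

\subsection{Flat functions}

We call $f\colon R\to\CC$ \emph{flat} if
$\hat f=\sum_{\alpha}f(\alpha)\eup^{\alpha}$ takes the same value at all
$p_w$. A set $L\subseteq R$ is flat if its indicator function $\chi_L$ is.
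In type $\C_n$ put $\epsilon_{-i}=-\epsilon_i$ and
\[
R_i=\{\epsilon_i+\epsilon_j:~j\neq-i\},\qquad i,j\in\{\pm1,\dots,\pm n\}.
\]
We count $\B_2$ as $\C_2$ and $\D_3$ as $\A_3$.

\begin{proposition}\label{Prop_flat}
Let $f$ be flat.
\begin{enumerate}
\item[(a)] For $\A_{n-1}$ with $n\geq3$ it has the form $f_{ij}=a_i+b_j$.
\item[(b)] For $\C_n$ it is an invariant function plus a linear combination
of the $\chi_{R_i}$.
\item[(c)] For all other root systems of rank at least two it is invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
The flat functions form a $W$-module. Since $-\rho\in W\rho$, the even and
odd parts of $f$ are flat. If $\hat f$ is antisymmetrised over a nontrivial
reflection subgroup, the result vanishes at every $p_w$.

As a first application let $\alpha,\beta$ be simple roots of a subsystem
$\A_2$. If $\gamma\in R$ has positive inner product with both, then its
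Cartan integer with $\alpha+\beta$ forces $\gamma=\alpha+\beta$. So every
root outside the subsystem is fixed by one of its reflections. For odd $f$,
antisymmetrising over $W(\A_2)$ therefore leaves
$2(f(\alpha+\beta)-f(\alpha)-f(\beta))$ times the Weyl denominator of
$\A_2$. As the $p_w$ are regular,
\begin{equation}\label{Eq_additive}
f(\alpha+\beta)=f(\alpha)+f(\beta)\qquad\text{for odd flat $f$.}
\end{equation}

\smallskip\noindent\emph{Type $\A$.}
By \eqref{Eq_additive} an odd flat function has the form $a_i-a_j$. Let $f$
be even and $n\geq4$. Antisymmetrising over the transpositions $(12)$ and
$(34)$ gives
\[
-(f_{13}+f_{24}-f_{14}-f_{23})(x_1-x_2)(x_3-x_4)
\Big(\frac1{x_1x_2}+\frac1{x_3x_4}\Big).
\]
The last factor is nonzero at a point with
$(x_1:x_2:x_3:x_4)=(1:\zeta^3:\zeta:\zeta^2)$, $\zeta=\eup^{2\pi\iup/n}$.
Hence $f_{13}+f_{24}=f_{14}+f_{23}$, and likewise for any four indices. This
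means that $f_{ij}=a_i+a_j$, which for $n=3$ is automatic.

\smallskip\noindent\emph{Types $\B$, $\C$ and $\D$.}
In the coordinates $x_j=\eup^{\epsilon_j}$, the $p_w$ are obtained by
arbitrary permutations and inversions from the point with arguments
\[
\frac{(2j-1)\pi}{2n-1}\quad(\B_n),\qquad \frac{j\pi}{n+1}\quad(\C_n),\qquad
\frac{(j-1)\pi}{n-1}\quad(\D_n),\qquad 1\leq j\leq n.
\]
Put $u_j=x_j+1/x_j$ and $v_j=x_j-1/x_j$. The $n$ values of the $u_j$ are
distinct, and their sum $\sigma$ is zero in type $\C$. At least two of the
$v_j$ are nonzero. Up to a constant,
\[
\hat f=\sum_{i\leq j}a_{ij}u_iu_j+\sum_ia'_iu_i+\sum_{i<j}b_{ij}v_iv_j
+\sum_iv_i\Big(c'_i+\sum_jc_{ij}u_j\Big).
\]
Here $a'_i=c'_i=0$ in types $\C$ and $\D$, and $a_{ii}=c_{ii}=0$ in types
$\B$ and $\D$.

Inverting variables shows that $b_{ij}=0$, and that
$c'_i+\sum_jc_{ij}u_j=0$ at every $p_w$ with $v_i\neq0$. Permuting the
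coordinates other than $x_i$ gives $c_{ij}=c_i$ for all $j\neq i$. Then
$c'_i+c_i\sigma+(c_{ii}-c_i)u_i$ vanishes for two values of $u_i$, so that
$c_{ii}=c_i$ and $c'_i=-c_i\sigma$. The last sum in $\hat f$ is thus zero in
types $\B$ and $\D$, and equals $\sum_ic_iv_i\sum_ju_j$ in type $\C$.

Antisymmetrising the first two sums over two disjoint transpositions gives
$a_{ij}=a_i+a_j$ for $i<j$; again this is automatic for $n\leq3$. On the
points $p_w$ these two sums then equal $\sum_i\phi_i(u_i)$, where
\[
\phi_i(u)=(a_{ii}-a_i)u^2+(a'_i+\sigma a_i)u.
\]
Transposing $i$ and $j$ shows that $\phi_i-\phi_j$ takes the same value at
$n$ distinct points. So $\phi_i=\phi_j$ if $n\geq3$. For $\C_2$ this can be
arranged by the choice of $a_1$ and $a_2$. In types $\B$ and $\D$ it follows
that $f$ is invariant. In type $\C$ we find that $\hat f$ is an invariant
plus $\sum_i(a_iu_i+c_iv_i)\sum_ju_j$. Since
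$x_i^{\pm1}\sum_ju_j=1+\hat\chi_{R_{\pm i}}$, this is (b).

\smallskip\noindent\emph{Exceptional types, $f$ odd.}
Each $W$-orbit $O\subseteq R$ is an irreducible simply laced root system
spanning $V$. By \eqref{Eq_additive}, $f(\alpha)=(v_O,\alpha)$ on $O$ for
some vector $v_O$. With $m_O=\sum_{\alpha\in O}\eup^{\alpha}$ we have
$\hat f(p_w)=\sum_O(v_O,w\nabla m_O(p_1))$. This has mean zero over $W$ and
so vanishes. As $W$ spans $\operatorname{End}(V)$, we get
$\sum_Ov_O\otimes\nabla m_O(p_1)=0$.

In the exceptional types the dominant root of each orbit is a fundamental
weight. The Jacobian of the fundamental orbit sums is a nonzero multiple of
$\eup^{\rho}\delta$, being anti-invariant with highest weight $\rho$
(cf.\ \cite{Steinberg65}). Hence the vectors $\nabla m_O(p_1)$ are linearly
independent and $f=0$.

\smallskip\noindent\emph{Types $\mathrm E$ and $\mathrm F$, $f$ even.}
The group $W$ has three orbits on pairs of lines spanned by roots in $O$.
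So the even functions on $O$ have three inequivalent irreducible
constituents.

Choose orthogonal roots $\beta_1,\dots,\beta_4$ in a subsystem $\D_4$ of
$O$. By Bessel's inequality, the only roots of $R$ orthogonal to none of
them are the $\frac12\sum_i\eta_i\beta_i$ with $\eta_i=\pm1$. Let $\psi$ be
$\eta_1\eta_2\eta_3\eta_4$ on these roots and $0$ elsewhere. Then $\psi$ is
orthogonal to all quadratic forms, and these restrict injectively to $O$.
The three constituents are therefore the constants, the traceless quadratic
forms, and the module generated by $\psi$.

Antisymmetrising $\hat f$ over the reflections in the $\beta_i$ gives
$\sum_{\alpha}f(\alpha)\psi(\alpha)$ times
$\prod_i(\eup^{\beta_i/2}-\eup^{-\beta_i/2})$. So all flat functions are
orthogonal to $\psi$, and $f$ is a quadratic form on each orbit.

Suppose that $f$ is not invariant. By Schur's lemma there are scalars
$\la_O$, not all zero, such that for every traceless quadratic form $H$ the
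function equal to $\la_OH$ on $O$ is flat. Take
$H(\alpha)=\alpha_1^2-\alpha_2^2$ in the standard coordinates, in which
$\mathrm F_4,\mathrm E_6,\mathrm E_7,\mathrm E_8$ contain $\D_m$ for
$m=4,5,6,8$. We obtain
\[
(u_1-u_2)\big(\la(u_3+\cdots+u_m)+\la'\big),
\]
where $\la'$ belongs to the short roots of $\mathrm F_4$ and is absent
otherwise. This is antisymmetric in $u_1,u_2$ and so vanishes at all $p_w$.
The $u_j$ are distinct at regular points. Transposing $u_2$ and $u_3$ gives
$\la=0$, and then $\la'=0$, a contradiction.

\smallskip\noindent\emph{Type $\mathrm G_2$, $f$ even.}
Up to sign the roots form three orthogonal pairs $(\alpha_i,\beta_i)$, with
$\alpha_i$ short, and $W$ induces all permutations of these. At $p_1$ the
vectors $(\eup^{\alpha_i}+\eup^{-\alpha_i},\eup^{\beta_i}+\eup^{-\beta_i})$
are $(\sqrt3,0)$, $(-1,-2)$ and $(-\sqrt3,0)$. Flatness makes
$(f(\alpha_i)-f(\alpha_j),f(\beta_i)-f(\beta_j))$ orthogonal to all their
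differences. The three points are not collinear, so $f$ is invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_classification}}\label{Sec_proof}

By Section~\ref{Sec_sufficient} and Proposition~\ref{Prop_isocritical}, the
listed functions are summable and hence isocritical. It remains to show that
every isocritical exponent function $k$ is listed. For $\A_1$ there is
nothing to prove.

Let $L_d=\{\alpha:~k_{\alpha}=d\}$ be the level sets of $k$, and let
$k^{<d}$ be obtained from $k$ by replacing all values $\geq d$ by $\infty$.
From \eqref{Eq_HJ},
\begin{equation}\label{Eq_step}
S^k=S^{k^{<d}}+z^d\hat\chi_{L_d}+O(z^{d+1}),\qquad S^{wk}=wS^k.
\end{equation}
This has two consequences for isocritical $k$.
\begin{enumerate}
\item[(F1)] If $k^{<d}$ is isocritical, then $L_d$ is flat.
\item[(F2)] If $k^{<d}$ is fixed by $w\in W$, then $\chi_{L_d}-\chi_{wL_d}$
is flat.
\end{enumerate}
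Invariant functions are isocritical by \eqref{Eq_step}. Outside types $\A$
and $\C$, it follows from (F1), Proposition~\ref{Prop_flat}(c) and induction
on $d$ that all $L_d$ are invariant. This gives (i).

\begin{proof}[Proof for $\A_{n-1}$, $n\geq3$]
View $R$ as the set of off-diagonal positions of a matrix. Let $X_s$ be the
union of row $s$ and column $s$, and let $Y_s$ be its complement.

By Proposition~\ref{Prop_flat}(a), the indicator function of a flat set is
$\chi_I(i)+\chi_J(j)$ plus a constant, for proper subsets $I,J$ of
$\{1,\dots,n\}$. If $I$ or $J$ is empty we get a union of columns or of
rows. Otherwise $\chi_I(i)+\chi_J(j)$ must omit the value $2$ or the value
$0$ for $i\neq j$. So either $I=J=\{s\}$, or both have complement $\{s\}$,
and we get $X_s$ or $Y_s$.

We claim that pairwise disjoint flat sets are unions of blocks of one of the
following partitions of $R$:
\begin{equation}\label{Eq_partitions}
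\text{the rows};\quad\text{the columns};\quad
\{\text{row }s,\ \text{column }s,\ Y_s\};\quad
\{Y_1,Y_2,Y_3\}\text{ if }n=3.
\end{equation}
Indeed, $Y_s$ contains no smaller nonempty flat set. The smaller nonempty
flat sets in $X_s$ are row $s$, column $s$ and, if $n=3$, the other two sets
$Y_{s'}$, each of which meets both row $s$ and column $s$. This proves the
claim if some $X_s$ or $Y_s$ occurs. If not, the claim follows because row
$i$ meets column $j$ whenever $i\neq j$.

The functions constant on the blocks of a partition \eqref{Eq_partitions}
are exactly the conjugates of (ii)--(iv). They are isocritical. By
\eqref{Eq_step} they remain so when some values tend to $\infty$. So if
$L_1,\dots,L_{d-1}$ are flat then $k^{<d}$ is isocritical, and $L_d$ is flat
by (F1). Hence all level sets are flat, and $k$ is listed.
\end{proof}

\begin{proof}[Proof for $\C_n$]
Let $k$ be isocritical and not invariant. We first show that it is conjugate
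to some $k(a,b;c,d;\ka)$.

Let $n=2$, and let $s_i$ change the sign of $\epsilon_i$. We must show that
$s_1$ or $s_2$ fixes $k$. If not, let $L^{(i)}$ be the lowest level set not
fixed by $s_i$. By (F2) and Proposition~\ref{Prop_flat}(b),
\[
\chi_{L^{(i)}}-\chi_{s_iL^{(i)}}=\pm(\chi_{R_i}-\chi_{R_{-i}}).
\]
So $L^{(i)}$ contains one of $R_{\pm i}$ and is disjoint from the other.
Each of $R_{\pm1}$ meets each of $R_{\pm2}$. Hence $L^{(2)}$ meets both
$L^{(1)}$ and its complement, which is impossible for level sets.

Let $n\geq3$. By Proposition~\ref{Prop_flat}(b) a flat function has the form
\[
f(2\epsilon_i)=a_i,\qquad f(\epsilon_i+\epsilon_j)=a_i+a_j+a_0
\quad(j\neq\pm i).
\]
If $f$ is the indicator function of a non-invariant set, then
$I=\{i\neq 0:~a_i=1\}$ is proper and nonempty. As $a_i+a_j$ cannot take both
values $0$ and $2$, either $I$ or its complement lies in some $\{s,-s\}$.
Conjugating to $s=1$, the set is a union of some of the three \emph{blocks}
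$R_1$, $R_{-1}$ and $R'=R\cap\epsilon_1^{\perp}$. Moreover,
\begin{equation}\label{Eq_blocks}
\text{a flat function vanishing on one block is constant on each block,}
\end{equation}
because it satisfies $a_j=-a_0$ for $\abs{j}\geq2$.

By (F1) the lowest non-invariant level set $L$ is flat, so we may take it to
be a union of blocks. It contains roots of both lengths, and is therefore
the lowest nonempty level set. Let $W'$ be the Weyl group of $R'$. By
induction on $d$ every $L_d$ is $W'$-invariant: for $w\in W'$ the function
$\chi_{L_d}-\chi_{wL_d}$ is flat by (F2), vanishes on $L$ and has sum zero
on each block, so it is zero by \eqref{Eq_blocks}.

It remains to see that $k$ is constant on $R'$. This is clear if
$L\supseteq R'$, so we may assume that $L\supseteq R_1$. By
\eqref{Eq_kstar}, the values of $k(a,b;a,b;\ka)^*$ that stay bounded as
$\ka\to\infty$ are $b$ on column $0$ and $a$ on column $n$. The limit is
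isocritical by the type $\A$ case. By Lemma~\ref{Lem_CA} and
\eqref{Eq_step}, so is $k(a,b;a,b;\infty)$, also for $b=\infty$. Thus, as
long as the lower nonempty level sets are unions of the blocks $R_{\pm1}$,
the next one is flat by (F1), and is a union of blocks by \eqref{Eq_blocks}.
So the first level set that meets $R'$ contains it.

We now know that $k=k(a,b;c,d;\ka)$ for every $n\geq2$. By
Lemma~\ref{Lem_CA} the function $k^*$ is isocritical, and hence constant on
the blocks of a partition \eqref{Eq_partitions}.

Let $n\geq3$. By \eqref{Eq_kstar} the rows give \eqref{Eq_Cn-two}, and the
columns give a constant function. The third partition gives
\eqref{Eq_Cn-one} for $s=n$, and its image under
$\epsilon_1\mapsto-\epsilon_1$ for $s=0$. Any other $s$ would force
$a+\ka=a$.

Let $n=2$. Each partition matches the positions $01,12,20$ with $10,21,02$,
so that $\{a,a+\ka,d\}=\{b,b+\ka,c\}$ as multisets. If $a=b$ then $c=d$,
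which is \eqref{Eq_C2-two}. Otherwise we may assume that $a<b$. Then $c=a$,
$b=a+\ka$ and $d=a+2\ka$, which is \eqref{Eq_C2-one}.
\end{proof}

\section{An application to the product $D_k$}\label{Sec_D}

For $D_k$ the coefficients in Lemma~\ref{Lem_expansion} start with the
complex numbers $1/\delta(p_w)$, so equal exponentials could cancel. We
rule this out by following the coefficients from $z=0$ to $z=1$.

\begin{proof}[Proof of Theorem~\ref{Thm_D}]
Take $B=\CC[u]$, $\tau_{\alpha}=z^{l_{\alpha}}u^{k_{\alpha}}$ and
$g=\delta_{\tau}$. The hypothesis says that $Z(g)$ satisfies a first-order
equation as in Lemma~\ref{Lem_independence}. Suppose that no nonempty sum of
the coefficients $A(p_w)/\delta(p_w)$ vanishes. Then $S(p_w)$ is independent
of $w$. Substituting $(z,u)\mapsto(z^M,z^N)$ shows that $Ml+Nk$ is
isocritical, and Section~\ref{Sec_proof} completes the proof.

It suffices to prove the nonvanishing at $\hbar=0$ and $u=1$, where
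$\tau_{\alpha}=\tau_{-\alpha}=z^{l_{\alpha}}$. Let $\xi_s$ be the power
series in $z$ that solves $\partial_s\xi_s=\nabla S_s(\xi_s)$ with
$\xi_1=p_w$. By \eqref{Eq_HJ}, $\nabla S_s(\xi_s)$ does not depend on $s$,
and the Hessian $H_s$ of $S_s$ at $\xi_s$ satisfies $\partial_sH_s=-H_s^2$.
Integrating \eqref{Eq_transport} along $\xi_s$ therefore gives
\[
\xi_0+\nabla S_0(\xi_0)=p_w,\qquad
A(p_w)=A_0(\xi_0)\det(1+H_0)^{-1/2}\,\eup^{(\rho,\xi_0-p_w)}.
\]

Put $\xi_0=\iup\theta$ and $\phi_{\alpha}=(\alpha,\theta)$. For
$0\leq\tau<1$ let
\[
\psi_{\tau}(\phi)=\phi-2\arg(1-\tau\eup^{\iup\phi}),\qquad
\Psi_{\tau}(\phi)=\int_{\pi}^{\phi}(\psi_{\tau}(x)-\pi)\,\mathrm dx.
\]
The function $\psi_{\tau}$ is odd, $\psi_{\tau}(\pi)=\pi$, and
$\psi'_{\tau}$ is the Poisson kernel. So $\Psi_{\tau}$ is nonnegative and
strongly convex, with its minimum at $\pi$. The equation for $\xi_0$ reads
\[
\sum_{\alpha\in wR^+}\big(\psi_{\tau_{\alpha}}(\phi_{\alpha})-\pi\big)
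\alpha=0.
\]
It says that $\theta$ minimises
$\Phi=\sum_{\alpha\in wR^+}\Psi_{\tau_{\alpha}}(\phi_{\alpha})$ on $V$, and
the Hessian of $\Phi$ is $1+H_0$. Hence $\theta$ is real analytic for
$0\leq z<1$, and $\det(1+H_0)>0$. By \eqref{Eq_A0},
\begin{equation}\label{Eq_amplitude}
\frac{A(p_w)}{\delta(p_w)}=\det(1+H_0)^{-1/2}\prod_{\alpha>0}
\frac{\eup^{\iup\phi_{\alpha}/2}-\tau_{\alpha}\eup^{-\iup\phi_{\alpha}/2}}
{2\iup\sin(\pi(\alpha,w\rho))\,\abs{1-\tau_{\alpha}\eup^{\iup\phi_{\alpha}}}},
\end{equation}
which is analytic on the same interval.

As $\tau\to1$ we have $\Psi_{\tau}(\phi)/(1-\tau)\to-2\log\sin(\phi/2)$ for
$0<\phi<2\pi$. Evaluating $\Phi$ at $2\pi w\rho$ shows that its minimum is
$O(1-z)$. Each term of $\Phi$ is nonnegative and increases away from $\pi$,
and the above limit is unbounded at both endpoints. So there is an
$\varepsilon>0$ such that
$\varepsilon\leq\phi_{\alpha}\leq2\pi-\varepsilon$ for all $\alpha\in wR^+$
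and all $z$ near $1$.

Thus $\sin(\phi_{\alpha}/2)$ stays away from zero and has the sign of
$\sin(\pi(\alpha,w\rho))$. The argument of \eqref{Eq_amplitude} therefore
tends to $0$ as $z\to1$. Near $z=1$ all the coefficients have positive real
part, so no nonempty sum of them vanishes identically.
\end{proof}

As a final remark, the evenness of $l$ was used only to exclude
cancellation. We have not been able to remove it, although we expect that
$\CT[D_{Nk}]$ is $q$-hypergeometric only for the functions of
Theorem~\ref{Thm_classification}.

\begin{thebibliography}{99}

\bibitem{Andrews75}
G.~E. Andrews, \emph{Problems and prospects for basic hypergeometric
functions}, in Theory and Application of Special Functions, Academic Press,
1975, pp.~191--224.

\bibitem{BG85}
D.~M. Bressoud and I.~P. Goulden, \emph{Constant term identities extending
the $q$-Dyson theorem}, Trans. Amer. Math. Soc. \textbf{291} (1985),
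203--228.

\bibitem{Cherednik95}
I.~Cherednik, \emph{Double affine Hecke algebras and Macdonald's
conjectures}, Ann. of Math. \textbf{141} (1995), 191--216.

\bibitem{EZ13}
S.~B. Ekhad and D.~Zeilberger, \emph{How to extend K\'arolyi and Nagy's
brilliant proof of the Zeilberger--Bressoud $q$-Dyson theorem in order to
evaluate any coefficient of the $q$-Dyson product}, arXiv:1308.2983.

\bibitem{GZ21}
S.~Garoufalidis and D.~Zagier, \emph{Asymptotics of Nahm sums at roots of
unity}, Ramanujan J. \textbf{55} (2021), 219--238.

\bibitem{Habsieger88}
L.~Habsieger, \emph{Une $q$-int\'egrale de Selberg et Askey}, SIAM J. Math.
Anal. \textbf{19} (1988), 1475--1489.

\bibitem{Kadell88}
K.~W.~J. Kadell, \emph{A proof of Askey's conjectured $q$-analogue of
Selberg's integral and a conjecture of Morris}, SIAM J. Math. Anal.
\textbf{19} (1988), 969--986.

\bibitem{Kaneko96}
J.~Kaneko, \emph{$q$-Selberg integrals and Macdonald polynomials}, Ann. Sci.
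\'Ecole Norm. Sup. \textbf{29} (1996), 583--637.

\bibitem{KLW15}
G.~K\'arolyi, A.~Lascoux and S.~O. Warnaar, \emph{Constant term identities
and Poincar\'e polynomials}, Trans. Amer. Math. Soc. \textbf{367} (2015),
6809--6836.

\bibitem{KNPV15}
G.~K\'arolyi, Z.~L. Nagy, F.~V. Petrov and V.~Volkov, \emph{A new approach
to constant term identities and Selberg-type integrals}, Adv. Math.
\textbf{277} (2015), 252--282.

\bibitem{KN99}
A.~N. Kirillov and M.~Noumi, \emph{$q$-difference raising operators for
Macdonald polynomials and the integrality of transition coefficients}, CRM
Proc. Lecture Notes \textbf{22} (1999), 227--243.

\bibitem{KL19}
T.~Kobayashi and A.~Leontiev, \emph{Double Gegenbauer expansion of
$\abs{s-t}^{\alpha}$}, Integral Transforms Spec. Funct. \textbf{30} (2019),
512--525.

\bibitem{Kostant76}
B.~Kostant, \emph{On Macdonald's $\eta$-function formula, the Laplacian and
generalized exponents}, Adv. Math. \textbf{20} (1976), 179--212.

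\bibitem{Macdonald72}
I.~G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function},
Invent. Math. \textbf{15} (1972), 91--143.

\bibitem{Macdonald82}
I.~G. Macdonald, \emph{Some conjectures for root systems}, SIAM J. Math.
Anal. \textbf{13} (1982), 988--1007.

\bibitem{Macdonald95}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Morris82}
W.~G. Morris, \emph{Constant Term Identities for Finite and Affine Root
Systems: Conjectures and Theorems}, Ph.D. thesis, University of
Wisconsin--Madison, 1982.

\bibitem{RV07}
E.~M. Rains and M.~Vazirani, \emph{Vanishing integrals of Macdonald and
Koornwinder polynomials}, Transform. Groups \textbf{12} (2007), 725--759;
arXiv:math/0606204.

\bibitem{Steinberg65}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ.
Math. IH\'ES \textbf{25} (1965), 49--80.

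\bibitem{ZB85}
D.~Zeilberger and D.~M. Bressoud, \emph{A proof of Andrews' $q$-Dyson
conjecture}, Discrete Math. \textbf{54} (1985), 201--224.

\bibitem{Zhou25}
Y.~Zhou, \emph{A proof of the multi-component $q$-Baker--Forrester
conjecture}, arXiv:2503.18268.

\end{thebibliography}

\end{document}
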